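\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bY}{\mathbb Y}
\newcommand{\osc}{\operatorname{osc}}

\title[Sobolev spaces on the Sierpi\'nski gasket]{Sobolev spaces on the Sierpi\'nski gasket are Newtonian and isomorphic to $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $p\in(1,\infty)$ the self-similar $p$-energy on the Sierpi\'nski gasket is the $p$-energy of the minimal weak upper gradient on a geodesic doubling space supporting a $p$-Poincar\'e inequality. The metric is quasisymmetrically equivalent to the Euclidean one, and the measure is the energy measure of an arbitrary nonconstant $p$-harmonic function. This extends to all $p$ a theory developed for $p=2$ by Kusuoka, Kigami, Kajino, and Koskela and Zhou. We also prove that the space of functions of finite $p$-energy is isomorphic to $L^p[0,1]$, so it has an unconditional basis.
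\end{abstract}

\maketitle

\section{Introduction}

There are two well developed ways of defining a first order Sobolev space without a smooth structure. One uses upper gradients and leads to the Newtonian space $N^{1,p}$ of Shanmugalingam \cite{Sha}, see also \cite{Ch,HKST}. The other uses limits of rescaled energies on graphs. On the Sierpi\'nski gasket $K$ the second construction was carried out for all $p\in(1,\infty)$ by Herman, Peirone, and Strichartz \cite{HPS}, and it was refined by Cao, Gu, and Qiu \cite{CGQ} and by Kajino and Shimizu \cite{KS1,KS2}. It produces the space
$$
\cF_p=\Big\{u\in C(K):\ \sup_{n}\ \rho^n\sum_{x\sim_n y}|u(x)-u(y)|^p<\infty\Big\}
$$
and a self-similar $p$-energy $\cE$ on it. Here $x\sim_ny$ are adjacent vertices of the $n$th approximating graph, and $\rho=\rho(p)>1$. This is also the critical Korevaar--Schoen space of $K$, see \cite{Bau}. Every $u\in\cF_p$ has an energy measure $\mu_u$ of total mass $\cE(u)$. Precise definitions are given in Section~\ref{prelim}.

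With the Euclidean metric and the Hausdorff measure, the gasket has too few curves for the first construction to give $\cF_p$. When $p=2$, this can be repaired by changing the metric and the measure. Kigami \cite{Kig} proved that Kusuoka's measure \cite{Kus} and a suitable geodesic metric satisfy the doubling condition and the Gaussian heat kernel bounds. Kajino \cite{Kaj} obtained the same for the energy measure of a single harmonic function, and Koskela and Zhou \cite{KZ} identified the Dirichlet form with the upper gradient energy in Kigami's setting.

Kajino and Murugan \cite[Problem~1.3]{KM} called the question whether such a quasisymmetric change of the metric and a change of the measure exist the \emph{attainment problem}. They showed that the answer is negative for the Vicsek set and for gaskets of dimension at least three. They also suggested that energy measures of $p$-harmonic functions should play a similar role in nonlinear uniformization problems.

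To our knowledge, the attainment problem for the $p$-energy on the gasket has not been solved for any $p\neq2$. The proofs for $p=2$ use the explicit matrices of the harmonic extension. For $p\neq 2$ the extension is nonlinear, and no formula for it, or for $\rho$, is known. Nor can one reuse the structure built for $p=2$: the Sobolev spaces over Kusuoka's measure differ from $\cF_p$ \cite{HKM}, and energy measures for different exponents are mutually singular \cite{KS2}.

Our first goal is to solve this problem for all $p$. For a nonconstant $p$-harmonic function $h$ put
\begin{equation}\label{dh}
d_h(x,y):=\sup\{u(x)-u(y):\ u\in\cF_p,\ \mu_u\le\mu_h\}.
\end{equation}

\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and let $h$ be a nonconstant $p$-harmonic function on $K$.
\begin{enumerate}
\item[(a)] $d_h$ is a geodesic metric, quasisymmetrically equivalent to the Euclidean metric, and $\mu_h$ is doubling on $(K,d_h)$.
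\item[(b)] $N^{1,p}(K,d_h,\mu_h)=\cF_p$. If $g_u$ is the minimal $p$-weak upper gradient of $u$, then $d\mu_u=g_u^p\,d\mu_h$. In particular, $\cE(u)=\int_Kg_u^p\,d\mu_h$.
\item[(c)] $(K,d_h,\mu_h)$ supports a $p$-Poincar\'e inequality.
\end{enumerate}
The constants in {\rm(a)} and {\rm(c)} do not depend on $h$.
\end{theorem}

Our second goal is to identify $\cF_p$ as a Banach space. It is classical that $W^{1,p}(\R^n)$ is isomorphic to $L^p[0,1]$, and the proof uses Fourier multipliers, see \cite{PW}. On the Vicsek set the same conclusion can be read off from the weak gradient of Baudoin and Chen \cite{BC}, because that set is a tree. On the gasket, a gradient must satisfy one constraint for each of the infinitely many holes. The space $\cF_p$ is known to be reflexive and separable \cite{KS1}, but we are not aware of an earlier description of its isomorphism type for $p\ne2$.

\begin{theorem}\label{iso}
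For every $p\in(1,\infty)$ the space $\cF_p$ is isomorphic to $L^p[0,1]$. In particular, it has an unconditional basis.
\end{theorem}

Let us describe the method. We measure the size of a cell $Q$ by the oscillation $\ell_Q$ of $h$ on it. The main step toward Theorem~\ref{main} is to show that touching cells of the same level have comparable sizes. This follows from conservation of the flux of $h$ through their common vertex, combined with uniform convexity when that flux is small. Pairing $u$ with the fluxes of $h$ gives a discrete derivative $a_Q(u)$. These numbers form a martingale, and its limit $Du$ satisfies $|Du|=g_u$.

For Theorem~\ref{iso} we prove a square function estimate, in the spirit of Dorronsoro \cite{Dor}, for the error made in replacing $u$ by $a_Q(u)h$ on the vertices of $Q$. It is valid on the cells where none of the three fluxes is small. The remaining cells form chains, which we treat by working with an $L^p$ norm and an $L^2$ norm at the same time. The last idea goes back to Rosenthal \cite{Ros}.

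Section~\ref{prelim} collects the definitions and the known results that we need. Theorem~\ref{main} is proved in Section~\ref{secmain}. Section~\ref{secsq} contains the square function estimates, and Section~\ref{seciso} derives Theorem~\ref{iso} from them.

\section{Preliminaries}\label{prelim}

\subsection{Notational conventions}
The exponent $p\in(1,\infty)$ is fixed, and all functions are real valued. We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Unless we say otherwise, constants depend only on $p$ and on the function $E$ from Lemma~\ref{eigen}.

\subsection{The gasket and its $p$-energy}
Let $V_0=\{v_1,v_2,v_3\}$ be the vertices of a unit equilateral triangle and let $F_i(x)=(x+v_i)/2$. The gasket is the nonempty compact set $K=\bigcup_iF_i(K)$. We put $K_i=F_i(K)$ and $V_1=\bigcup_iF_i(V_0)$, and we denote the midpoint of $v_iv_j$ by $v_{ij}$.

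A \emph{cell} of level $n(Q)=n$ is a set $Q=F_Q(K)$, where $F_Q=F_{i_1}\circ\dots\circ F_{i_n}$. Its vertices are the points of $V(Q)=F_Q(V_0)$, and its \emph{children} are the three cells of level $n+1$ inside it. Two cells of the same level have at most one common point, which is a vertex of both. For $x\in V(Q)$, let $Q_x^k$ be the cell of level $n(Q)+k$ with $x\in Q^k_x\subseteq Q$, and let $Q_x=Q_x^1$. The oscillation of $u$ on $V(Q)$ is denoted by $\omega_Q(u)$.

The next result originates in \cite{HPS,CGQ}. In this form it is due to Kajino and Shimizu \cite{KS1}, see \cite[Sections~2 and~3]{KS2}; $E$ is the trace on $V_0$ of their canonical $p$-resistance form.

\begin{lemma}\label{eigen}
There are $\rho>1$ and a $C^1$ function $E\colon\R^{V_0}\to[0,\infty)$ with these properties.
\begin{enumerate}
\item[(a)] $E^{1/p}$ is a seminorm that vanishes exactly on constants and is invariant under permutations of $V_0$.
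\item[(b)] With $\kappa=\max\{1,1/(p-1)\}$, Clarkson's inequality holds:
$$E(f+g)+E(f-g)\ge2\big(E(f)^\kappa+E(g)^\kappa\big)^{1/\kappa}.$$
\item[(c)] $E(f)=\min\big\{\rho\sum_iE(g\circ F_i):\ g\in\R^{V_1},\ g|_{V_0}=f\big\}$.
\end{enumerate}
\end{lemma}

It follows from (b) that, as long as $E(f)$ and $E(g)$ stay bounded,
\begin{equation}\label{uc}
E(f-g)^\kappa\lesssim E(f)+E(g)-2E\big(\tfrac{f+g}2\big).
\end{equation}
Put
$$
E_Q(u)=\rho^{n(Q)}E(u\circ F_Q|_{V_0})\approx\rho^{n(Q)}\omega_Q(u)^p,\qquad
\cE_Q(u)=\lim_{n\to\infty}\sum_{R\subseteq Q,\ n(R)=n}E_R(u).
$$
By (c), the sums increase with $n$. Let $\cF(Q)=\{u\in C(Q):\cE_Q(u)<\infty\}$. Then $\cF:=\cF_p=\cF(K)$ and $\cE=\cE_K$. The energy measure $\mu_u$ is the image of the measure on $\{1,2,3\}^{\mathbb N}$ that gives the mass $\cE_Q(u)$ to the cylinder corresponding to $Q$. If $u\in\cF(Q)$ and $\phi$ is Lipschitz, then clearly $\phi\circ u\in\cF(Q)$. Summing $\omega_R(u)$ over a decreasing sequence of cells gives
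\begin{equation}\label{morrey}
\osc_Qu\lesssim\big(\rho^{-n(Q)}\cE_Q(u)\big)^{1/p}.
\end{equation}
Hence $\cF$ is a Banach space with the norm $|u(v_1)|+\cE(u)^{1/p}$, and it embeds compactly in $C(K)$. Inequality (b) is preserved by sums and limits, so $\cE^{1/p}$ is uniformly convex modulo constants and $\cF$ is reflexive, see \cite{KS1}. The same passage from discrete energies to reflexivity is used for Newtonian spaces in \cite{AHM}.

A function $h\in C(K)$ is \emph{$p$-harmonic} if, for every cell $Q$, $E_Q(h)$ equals the sum of $E_{Q'}(h)$ over the children $Q'$ of $Q$. By \eqref{uc} the minimizer in (c) is unique, and so it depends continuously on $f$. Iterating it, we see that every $f\in\R^{V_0}$ has a unique $p$-harmonic extension. The class of $p$-harmonic functions is preserved by the symmetries of $K$, by the maps $h\mapsto ah+b$, and by $h\mapsto h\circ F_Q$.

\subsection{Sobolev spaces in metric-measure spaces}
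We use the terminology of \cite{HKST}. The space $N^{1,p}(X,d,\mu)$ consists of the functions $u\in L^p$ that have a $p$-weak upper gradient in $L^p$, and $g_u$ is the minimal one. Two such functions that agree a.e.\ are identified. The space supports a \emph{$p$-Poincar\'e inequality} if
$$
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le Cr\Big(\frac1{\mu(CB)}\int_{CB}g^p\,d\mu\Big)^{1/p}
$$
for all balls $B$ of radius $r$, all integrable $u$, and all upper gradients $g$ of $u$. In a complete doubling space it is enough to check this for Lipschitz $u$, see \cite{Keith}.

The pointwise Lipschitz constant of a Lipschitz function is an upper gradient. Let $\operatorname{lip}_au(x)$ be the limit, as $r\to0$, of the Lipschitz constant of $u$ on $B(x,r)$. The following is proved in \cite{AGS}, see also \cite{EB}.

\begin{lemma}\label{ags}
If $X$ is compact, $\mu$ is finite, and $u\in N^{1,p}$, then there are Lipschitz functions $u_n$ such that $u_n\to u$ and $\operatorname{lip}_au_n\to g_u$ in $L^p$.
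\end{lemma}

\subsection{Martingale inequalities}
Let $\EE_n$, $n\ge0$, be the conditional expectations of a filtration on a finite measure space.

\begin{lemma}\label{mart}
\begin{enumerate}
\item[(a)] {\rm(Burkholder)} If $(d_n)$ are martingale differences, then $\|\sum d_n\|_p\approx\|(\sum d_n^2)^{1/2}\|_p$.
\item[(b)] {\rm(Stein)} If $r,s\in(1,\infty)$, then $\|(\sum|\EE_nf_n|^s)^{1/s}\|_r\le C(r,s)\|(\sum|f_n|^s)^{1/s}\|_r$.
\item[(c)] {\rm(Burkholder--Rosenthal)} If $p\ge2$ and $(g_n)_{n\ge1}$ is adapted, then
$$
\Big\|\Big(\sum|g_n|^2\Big)^{1/2}\Big\|_p\approx\Big(\sum\|g_n\|_p^p\Big)^{1/p}+\Big\|\Big(\sum\EE_{n-1}|g_n|^2\Big)^{1/2}\Big\|_p.
$$
\end{enumerate}
\end{lemma}
For (a) and (c) see \cite{Bur}. Part (b) follows from Doob's inequality by interpolation and duality, see \cite{Stein}.

\subsection{Pe\l czy\'nski's decomposition}
Since $L^p[0,1]$ is isometric to $\ell^p(L^p[0,1])$, the decomposition method \cite[Theorem~2.2.3]{AK} gives the following.

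\begin{lemma}\label{pel}
If each of the Banach spaces $X$ and $L^p[0,1]$ is isomorphic to a complemented subspace of the other, then they are isomorphic.
\end{lemma}

\section{The main result}\label{secmain}

\subsection{Notation}
Fix a nonconstant $p$-harmonic function $h$. We write $\ell_Q=\omega_Q(h)$ and $\nu=\mu_h$. The \emph{flux} of $h$ at a vertex $x$ of $Q$, and the associated linear functional, are
$$
j_Q(x)=\frac1p\,\frac{d}{dt}\Big|_{t=0}E_Q(h+t\chi_{\{x\}}),\qquad J_Q(u)=\sum_{x\in V(Q)}j_Q(x)u(x).
$$
Since $E_Q^{1/p}$ is a seminorm that vanishes on constants,
\begin{equation}\label{J}
J_Q(1)=0,\qquad J_Q(h)=E_Q(h),\qquad|J_Q(u)|\le E_Q(h)^{1-1/p}E_Q(u)^{1/p}.
\end{equation}

\subsection{Auxiliary results}
The behavior of $p$-harmonic functions near a vertex was studied in \cite{SW} and \cite{KS2}, and the first three lemmas overlap with that work. We include proofs because we need bounds that are uniform in $h$.

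\begin{lemma}\label{flux}
Let $V(Q)=\{x,y,z\}$.
\begin{enumerate}
\item[(a)] $j_Q(x)$ has the sign of $2h(x)-h(y)-h(z)$. In particular, they vanish together.
\item[(b)] $j_{Q_x}(x)=j_Q(x)$. If two children $Q',Q''$ of $Q$ meet at $w$, then $j_{Q'}(w)+j_{Q''}(w)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $t\mapsto E(t,b,c)$ is strictly convex by \eqref{uc}, and it is symmetric about $(b+c)/2$ by Lemma~\ref{eigen}(a). This gives (a). The function $\sum_{Q'}E_{Q'}-E_Q$ of six variables is nonnegative and vanishes at $h$. Hence its gradient vanishes at $h$, which is (b).
\end{proof}

\begin{lemma}\label{nondeg}
There are $c,\theta\in(0,1)$ such that $c\,\ell_Q\le\ell_{Q'}\le\theta\ell_Q$ whenever $Q'$ is a child of $Q$. The values of $h$ at the midpoints of the sides of $Q$ lie strictly between its minimum and maximum on $V(Q)$. In particular, $\osc_Qh=\ell_Q>0$.
\end{lemma}
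\begin{proof}
By self-similarity and induction we may take $Q=K$. Suppose that the maximum of $h$ on $V_1$ is attained at a midpoint. The two fluxes at this point are nonnegative and add up to zero. So both vanish, and the maximum is attained at all four neighbors. These include the other midpoints, and repeating the argument shows that $h$ is constant, a contradiction. The same applies to the minimum. Thus $\ell_{K_i}<\ell_K$.

Suppose next that $\ell_{K_1}=0$, say $h=0$ on $V(K_1)$. Then $j_{K_2}(v_{12})=j_{K_3}(v_{13})=0$, so $h(v_2)=h(v_3)=-t$, where $t=h(v_{23})$. Both fluxes at $v_{23}$ now have the sign of $t$. Hence $t=0$ and $h$ is constant, again a contradiction.

We proved that $0<\ell_{K_i}/\ell_K<1$. These ratios are continuous on the compact set of boundary values with $h(v_1)=0$ and $\ell_K=1$, so the bounds are uniform.
\end{proof}

It follows that $E_{Q'}(h)\approx E_Q(h)$ for all three children $Q'$ of $Q$. Hence $\nu$ has no atoms, and
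\begin{equation}\label{nu}
\nu(Q)=E_Q(h)\approx\rho^{n(Q)}\ell_Q^p.
\end{equation}
The \emph{normalized flux} is
$$
\varphi_Q(x)=|j_Q(x)|\,\ell_Q/\nu(Q).
$$
By \eqref{J} and \eqref{nu}, $\varphi_Q(x)\lesssim1$. By Lemmas~\ref{flux} and~\ref{nondeg}, $\varphi_{Q_x}(x)\approx\varphi_Q(x)$. If $h$ has the boundary values $(1,0,0)$, then the normalized fluxes of $K$ are $1,\frac12,\frac12$.

\begin{lemma}\label{small}
There are $\eta,\lambda\in(0,\frac12)$ and $\gamma>1$ such that the following holds whenever $\varphi_Q(x)<\eta$.
\begin{enumerate}
\item[(a)] $\varphi_{Q'}(y)\ge\eta$ for all children $Q'$ of $Q$ and all $y\in V(Q')\setminus\{x\}$.
\item[(b)] $\varphi_{Q_x}(x)\ge\gamma\varphi_Q(x)$.
\item[(c)] If $\varphi_{Q_x^i}(x)<\eta$ for all $0\le i<k$, then $\ell_{Q_x^k}\approx\lambda^k\ell_Q$, with constants independent of $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $Q=K$ and $x=v_1$. Consider first the $p$-harmonic function $h_0$ with the boundary values $(0,1,-1)$. By symmetry, $h_0(v_{23})=0$ and $h_0(v_{12})=-h_0(v_{13})=:\lambda$. The two fluxes at $v_{12}$ have the signs of $3\lambda$ and $2\lambda-1$, so $0<\lambda<\frac12$. Lemma~\ref{flux}(a) now shows that all fluxes of $h_0$ in the children of $K$ are nonzero, except at $v_1$, and that $j_{K_2}(v_{23})<0<j_K(v_2)$.

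Since $h_0\circ F_1=\lambda h_0$, we have $j_{K_1}(v_{12})=\rho\lambda^{p-1}j_K(v_2)$. The fluxes of $K_2$ add up to zero, so
$$
(1-\rho\lambda^{p-1})\,j_K(v_2)=-j_{K_2}(v_{23})>0.
$$
Thus $\rho\lambda^{p-1}<1$.

Now let $h$ be such that $\varphi:=\varphi_K(v_1)<1/(2p)$. Then $h(v_2)\neq h(v_3)$, since otherwise $\varphi=1$. So we may assume that the boundary values are $(s,1,-1)$. Convexity and $|s|\le\ell_K$ yield
$$
E_K(h)-E_K(h_0)\le p\,j_K(v_1)s\le p\,\varphi\,E_K(h).
$$
Hence $E_K(h)\le2E_K(h_0)$ and $E_K(h)-E_K(h_0)\lesssim\varphi$. The function $h_0$ minimizes $\sum_iE_{K_i}$ among all functions on $V_1$ with the values $1,-1$ at $v_2,v_3$, and $(h+h_0)/2$ is a competitor. Therefore \eqref{uc} gives
$$
\sum_iE_{K_i}(h-h_0)^\kappa\lesssim E_K(h)-E_K(h_0)\lesssim\varphi,
$$
and so
\begin{equation}\label{holder}
\max_{V_1}|h-h_0|\lesssim\varphi^{1/(p\kappa)}.
\end{equation}
For small $\eta$, (a) follows by continuity. So does (b), because
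$$
\varphi_{K_1}(v_1)=\frac{\ell_{K_1}\,\nu(K)}{\ell_K\,\nu(K_1)}\,\varphi_K(v_1),
$$
and for $h_0$ the fraction equals $1/(\rho\lambda^{p-1})>1$.

Finally, \eqref{holder} shows that $|\log(\ell_{Q_x}/\ell_Q)-\log\lambda|\lesssim\varphi_Q(x)^{1/(p\kappa)}$. In the situation of (c) we have $\varphi_{Q_x^i}(x)\le\gamma^{i+1-k}$ for $i<k$, by (b). So the errors in the $k$ consecutive steps have a bounded sum.
\end{proof}

\begin{proposition}\label{gentle}
If two cells $Q,R$ of the same level intersect, then $\ell_Q\approx\ell_R$ and $\nu(Q)\approx\nu(R)$.
\end{proposition}
\begin{proof}
Let $Q\ne R$ meet at $x$. Then $Q=P_x^k$ and $R=\tilde P_x^k$, where $P$ and $\tilde P$ are children of one cell. Denote the sizes of $P_x^i$ and $\tilde P_x^i$ by $\ell_i,\tilde\ell_i$, and their normalized fluxes at $x$ by $\varphi_i,\tilde\varphi_i$. By Lemma~\ref{flux}(b), the fluxes at $x$ of all these cells have the same absolute value $J$. Thus, by \eqref{nu},
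\begin{equation}\label{same}
\varphi_i\,\ell_i^{p-1}\approx J\rho^{-n(P)-i}\approx\tilde\varphi_i\,\tilde\ell_i^{\,p-1}.
\end{equation}
Let $L\le\infty$ be the first index with $\max\{\varphi_L,\tilde\varphi_L\}\ge\eta$. For $i\le L$, Lemmas~\ref{nondeg} and~\ref{small}(c) give
$$
\ell_i\approx\lambda^i\ell_0\approx\lambda^i\tilde\ell_0\approx\tilde\ell_i.
$$
If $L<\infty$, then \eqref{same} shows that $\varphi_L\approx\tilde\varphi_L\approx1$. Each step changes a normalized flux by at most a bounded factor, and a flux that is below $\eta$ does not decrease. Hence $\varphi_i\approx\tilde\varphi_i\approx1$ for all $i\ge L$, and \eqref{same} gives $\ell_i\approx\tilde\ell_i$ for these indices too. The statement about $\nu$ follows from \eqref{nu}.
\end{proof}

We now differentiate with respect to $h$. For a function $u$ defined on $V(Q)$ let
$$
a_Q(u)=\frac{J_Q(u)}{\nu(Q)},\qquad\beta_Q(u)=\frac{\omega_Q(u-a_Q(u)h)}{\ell_Q}.
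$$
The seminorm $\beta_Q$ vanishes on $1$ and $h$. By \eqref{J} and \eqref{nu},
\begin{equation}\label{ab}
|a_Q(u)|+\beta_Q(u)\approx\frac{\omega_Q(u)}{\ell_Q}\approx\Big(\frac{E_Q(u)}{\nu(Q)}\Big)^{1/p},\qquad\nu(Q)|a_Q(u)|^p\le E_Q(u).
\end{equation}
Lemma~\ref{flux}(b) says that $J_Q$ is the sum of $J_{Q'}$ over the children of $Q$. Hence, for $u\in\cF$, the functions $\sum_{n(Q)=n}a_Q(u)\chi_Q$ form a martingale that is bounded in $L^p(\nu)$. We denote its limit by $Du$. Thus
\begin{equation}\label{D}
J_Q(u)=\int_QDu\,d\nu,\qquad\int_Q|Du|^p\,d\nu\le\cE_Q(u),\qquad Dh=1.
\end{equation}
The definition is local, and it applies equally to $u\in\cF(Q)$.

If $\phi\in C^1(\R)$ and $x\in V(Q)$, then $|a_Q(\phi\circ u)-\phi'(u(x))a_Q(u)|\le\varepsilon_n\omega_Q(u)/\ell_Q$, where $n=n(Q)$ and $\varepsilon_n\to0$. Together with \eqref{ab}, this gives the chain rule
\begin{equation}\label{chain}
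D(\phi\circ u)=\phi'(u)\,Du.
\end{equation}

\begin{lemma}\label{interp}
Let $Q$ be a cell.
\begin{enumerate}
\item[(a)] For $x\in V(Q)$ there is $\psi_{Q,x}\in\cF(Q)$ that equals $1$ at $x$ and $0$ at the other two vertices. On each child of $Q$ it has the form $\phi\circ h$, where $\phi$ is a polynomial with $|\phi^{(i)}|\lesssim\ell_Q^{-i}$ on $h(Q)$ for $i=0,1,2$.
\item[(b)] There is a linear extension operator $I_Q\colon\R^{V(Q)}\to\cF(Q)$ such that $I_Q1=1$, $I_Qh=h$, and $\cE_Q(I_Qf)\lesssim E_Q(f)$. On each child of $Q$, the function $I_Qf$ is a polynomial in $h$.
\item[(c)] We have $DI_Qf=a_Q(f)+b_Q(f)\xi_Q$. Here $b_Q$ is a linear functional with $|b_Q|=\beta_Q$, and $\xi_Q$ satisfies
$$
\int_Q\xi_Q\,d\nu=0,\qquad\osc_R\xi_Q\lesssim\ell_R/\ell_Q\quad\text{for all cells }R\subseteq Q.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
If $h(x)$ equals the value of $h$ at another vertex of $Q$, then it is an extreme value of $h$ on $V(Q)$. In that case it differs from the values at the midpoints, by Lemma~\ref{nondeg}. By compactness, one of the cells $R\in\{Q,Q_x\}$, with $V(R)=\{x,y,z\}$, satisfies $|h(x)-h(y)|\approx|h(x)-h(z)|\approx\ell_Q$. Put
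$$
\psi_{Q,x}=\frac{(h-h(y))(h-h(z))}{(h(x)-h(y))(h(x)-h(z))}\quad\text{on }R,\qquad\psi_{Q,x}=0\quad\text{on }Q\setminus R.
$$
For all cells $P\subseteq Q$ we have $\omega_P(\psi_{Q,x})\lesssim\ell_P/\ell_Q$. Hence $\cE_Q(\psi_{Q,x})\lesssim\nu(Q)\ell_Q^{-p}$, and (a) follows.

Choose $\tau\in\R^{V(Q)}$ with $a_Q(\tau)=0$, $\omega_Q(\tau)=\ell_Q$, and $\min\tau=0$. Every $f$ can be written uniquely as $f=c+a_Q(f)h+b_Q(f)\tau$ with a constant $c$. Set
$$
I_Qf=c+a_Q(f)h+b_Q(f)\sum_x\tau(x)\psi_{Q,x},\qquad\xi_Q=\sum_x\tau(x)D\psi_{Q,x}.
$$
Now (b) and (c) follow from (a) and \eqref{ab}--\eqref{chain}.
\end{proof}

Let $\cP\subseteq\cF$ be the linear space of continuous functions that are polynomials in $h$ on each cell of some level. For $p=2$, the identity in the next result goes back to Kusuoka \cite{Kus} and Hino \cite{Hino}.

\begin{proposition}\label{rank}
$\cP$ is dense in $\cF$, and $\cE_Q(u)=\int_Q|Du|^p\,d\nu$ for all $u\in\cF$ and all cells $Q$. In other words, $d\mu_u=|Du|^p\,d\nu$.
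\end{proposition}
\begin{proof}
Given $u\in\cF$, let $u_n\in\cP$ be equal to $I_Qu$ on each cell $Q$ of level $n$. Then $\cE(u_n)\lesssim\cE(u)$, and $u_n\to u$ uniformly by \eqref{morrey}. Since $\cF$ is reflexive, $u_n\to u$ weakly. Mazur's lemma shows that $\cP$ is dense.

If $u\in\cP$, then Taylor's formula gives $\beta_R(u)\le C(u)\ell_R$ for all small cells $R$. Also,
$$
\big|E_R(u)^{1/p}-\nu(R)^{1/p}|a_R(u)|\big|\le E_R(u-a_R(u)h)^{1/p}\lesssim\nu(R)^{1/p}\beta_R(u).
$$
Taking the $\ell^p$ norm over the cells $R\subseteq Q$ of level $n$ and letting $n\to\infty$, we get the identity for $u\in\cP$. Both of its sides are continuous on $\cF$ by \eqref{D}.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{main}]
Write $d=d_h$. By Proposition~\ref{rank} and \eqref{ab}, the class of functions in \eqref{dh} is
$$
\cL=\{u\in\cF:\ |Du|\le1\text{ a.e.}\}=\{u\in C(K):\ E_Q(u)\le\nu(Q)\text{ for all cells }Q\}.
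$$

\emph{Step 1. Balls.} By \eqref{morrey} and \eqref{nu}, the $d$-diameter of $Q$ is at most $C\ell_Q$. Let $\Omega(Q)$ be the union of the cells of level $n(Q)$ that meet $Q$. Define $u=1$ on $Q$, $u=\psi_{R,x}$ on each cell $R\ne Q$ of this level that meets $Q$ at $x$, and $u=0$ elsewhere. This function is in $\cF$, and $|Du|\lesssim1/\ell_Q$ by Proposition~\ref{gentle}. Hence the $d$-distance from $Q$ to $K\setminus\Omega(Q)$ is at least $c\ell_Q$.

For $x\in K$ choose decreasing cells $Q_n\ni x$ of level $n$, and put $\Omega_n=\Omega(Q_n)$ and $\ell_n=\ell_{Q_n}$. We have shown, with the help of Proposition~\ref{gentle}, that
\begin{equation}\label{balls}
B_d(x,c\ell_n)\subseteq\Omega_n\subseteq B_d(x,C\ell_n),\qquad\nu(\Omega_n)\approx\nu(Q_n).
\end{equation}
The same inclusions hold for Euclidean balls, with $2^{-n}$ in place of $\ell_n$. Hence $d$ is a metric that induces the usual topology.

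If $y\ne x$ and $n$ is the largest index with $y\in\Omega_n$, then $|x-y|\approx2^{-n}$ and $d(x,y)\approx\ell_n$. Since $c\le\ell_{n+1}/\ell_n\le\theta$, the two metrics are quasisymmetrically equivalent.

Let $B=B_d(x,r)$ and let $n$ be the largest index with $2B\subseteq\Omega_n$. Then $\ell_n\lesssim r$, so $\Omega_{n+k}\subseteq B$ for a fixed $k$. Therefore $\nu(2B)\lesssim\nu(Q_n)\approx\nu(Q_{n+k})\le\nu(B)$, and $\nu$ is doubling.

\emph{Step 2. Lipschitz functions.} The set $\cL$ is convex, symmetric, invariant under addition of constants, and closed in $C(K)$. Let $u,v\in\cL$ and $\phi_\varepsilon(t)=\frac12(t+\sqrt{t^2+\varepsilon^2})$. Since $0\le\phi'_\varepsilon\le1$, \eqref{chain} shows that $u+\phi_\varepsilon(v-u)\in\cL$. Letting $\varepsilon\to0$, we see that $\cL$ is a lattice.

By the definition of $d$, a $1$-Lipschitz function can be approximated by members of $\cL$ at any two given points. The lattice version of the Stone--Weierstrass theorem then shows that $\cL$ is exactly the set of $1$-Lipschitz functions. Using McShane's extension, we conclude that
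\begin{equation}\label{local}
\text{if $u$ is $M$-Lipschitz on $Q$, then $E_R(u)\le M^p\nu(R)$ for all cells $R\subseteq Q$.}
\end{equation}
In particular, every Lipschitz function $u$ is in $\cF$, and $|Du|\le\operatorname{lip}_au$ a.e.

Let $d_n(x,y)$ be the infimum of $\sum d(x_i,x_{i+1})$ over finite chains from $x$ to $y$ in which consecutive points lie in a common cell of level $n$. The function $d_n(x,\cdot)$ is $1$-Lipschitz on each such cell. So it belongs to $\cL$ by \eqref{local}, and hence $d_n=d$. The diameters of the cells tend to zero, so any two points have approximate midpoints. Being compact, $(K,d)$ is geodesic. This proves (a).

\emph{Step 3. Upper gradients.} A function $u\in\cP$ is Lipschitz, because $Du$ is bounded. Away from finitely many points it is locally of the form $\phi\circ h$. Since $h$ is $1$-Lipschitz, the pointwise Lipschitz constant of $u$ is at most $|\phi'(h)|=|Du|$ there. So $|Du|$ is a $p$-weak upper gradient of $u$. By Proposition~\ref{rank} and Fuglede's lemma, this remains true for all $u\in\cF$. Thus $\cF\subseteq N^{1,p}$ and $g_u\le|Du|$.

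Conversely, let $u\in N^{1,p}$ and take $u_n$ from Lemma~\ref{ags}. By Step 2, the energies $\cE(u_n)$ are bounded. By \eqref{morrey}, the $u_n$ converge uniformly to a continuous function that equals $u$ a.e., and we call it $u$ again. For every cell,
$$
\cE_Q(u)\le\liminf_{n\to\infty}\cE_Q(u_n)\le\lim_{n\to\infty}\int_Q(\operatorname{lip}_au_n)^p\,d\nu=\int_Qg_u^p\,d\nu.
$$
Hence $u\in\cF$ and $|Du|\le g_u$. This proves (b).

\emph{Step 4. The Poincar\'e inequality.} Let $B$ and $n$ be as at the end of Step 1, so that $B\subseteq\Omega_n\subseteq CB$. Each of the at most four cells $R$ of level $n$ in $\Omega_n$ satisfies $\ell_R\lesssim r$ and $\nu(R)\approx\nu(CB)$. By \eqref{morrey}, \eqref{nu}, and (b), every $u\in\cF$ satisfies
$$
\osc_Bu\le\sum_R\osc_Ru\lesssim\sum_R\ell_R\Big(\frac{\cE_R(u)}{\nu(R)}\Big)^{1/p}\lesssim r\Big(\frac1{\nu(CB)}\int_{CB}g_u^p\,d\nu\Big)^{1/p}.
$$
This applies to all Lipschitz functions, and (c) follows.
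\end{proof}

\section{Square function estimates}\label{secsq}

From now on $h$ has the boundary values $(1,0,0)$, and $\|\cdot\|_p$ is the norm of $L^p(\nu)$. We fix an exponent $q$ with $1<q<\min\{p,2\}$, depending only on $p$.

Call a cell \emph{regular} if its three normalized fluxes are at least $\eta$. Thus $K$ is regular. The \emph{successors} of a regular cell $Q$ are the maximal regular cells strictly contained in $Q$. We denote their collection by $S(Q)$.

Lemma~\ref{small} describes the successors inside a child $P$ of $Q$. If $P$ is regular, let $x$ be any of its vertices and let $L=0$. Otherwise choose $x\in V(P)$ with $\varphi_P(x)<\eta$, and let $L\le\infty$ be the first index with $\varphi_{P_x^L}(x)\ge\eta$. The successors in $P$ are:
\begin{itemize}
\item for each $0\le k<L$, the two children of $P_x^k$ that do not contain $x$;
\item the cell $P_x^L$, if $L<\infty$.
\end{itemize}
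So the successors cover $Q$ up to at most three points, and at most nine of them have any given level. By Lemma~\ref{small}(c) and \eqref{nu}, if $R\in S(Q)$ and $k=n(R)-n(Q)$, then
\begin{equation}\label{succ}
\ell_R\approx\lambda^k\ell_Q,\qquad\nu(R)\approx(\rho\lambda^p)^k\nu(Q).
\end{equation}

Let $\cG_0=\{K\}$, let $\cG_{n+1}=\bigcup_{Q\in\cG_n}S(Q)$, and let $\cG=\bigcup_n\cG_n$. Up to countable sets, the $\cG_n$ are successively finer partitions of $K$, and they generate the Borel sets. We denote the corresponding conditional expectations by $\EE_n$. Note that $\EE_nDu=a_Q(u)$ on $Q\in\cG_n$.

\begin{lemma}\label{key}
Let $Q\in\cG_n$, $m\ge1$, and $u\in\cF(Q)$. Denote by $\langle\cdot\rangle$ the average over the cells $R\in\cG_{n+m}$, $R\subseteq Q$, with the weights $\nu(R)/\nu(Q)$. Then, with a constant independent of $m$,
$$
\beta_Q(u)\lesssim\big\langle|a_R(u)-a_Q(u)|\big\rangle+\theta^{m(1-1/q)}\big\langle\beta_R(u)^q\big\rangle^{1/q}.
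$$
\end{lemma}
\begin{proof}
Subtracting a multiple of $h$, we may assume that $a_Q(u)=0$. We omit $u$ from the notation and assume that $\delta:=\omega_Q(u)=\ell_Q\beta_Q>0$. Let
$$
\phi(t)=\sqrt{\delta^2+t^2}-\delta,\qquad\text{so that}\quad|\phi'|\le1,\quad|\phi''|\le1/\delta.
$$
The fluxes of $Q$ are nonzero and add up to zero. Hence two of them, say at $y$ and $z$, have the same sign. Subtracting a constant, we may assume that $u$ vanishes at the third vertex. Then $\max\{|u(y)|,|u(z)|\}\ge\delta/2$, and regularity of $Q$ gives
\begin{equation}\label{lower}
|J_Q(\phi\circ u)|\ge\eta\,\frac{\nu(Q)}{\ell_Q}\,\phi(\delta/2)\gtrsim\nu(Q)\beta_Q.
\end{equation}

Now fix $R$ and $w\in V(R)$. On $V(R)$ we can write
$$
u=u(w)+a_R\,(h-h(w))+e,\qquad\text{where}\quad|e|\le\ell_R\beta_R\quad\text{and}\quad J_R(e)=0.
$$
Since $\min\{|e|,e^2/\delta\}\le|e|^q\delta^{1-q}$, we have on $V(R)$
$$
|\phi(u)-\phi(u(w))-\phi'(u(w))e|\le\ell_R|a_R|+2(\ell_R\beta_R)^q\delta^{1-q}.
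$$
The functional $J_R$ vanishes on constants and on $e$. Moreover, $|j_R|\lesssim\nu(R)/\ell_R$ and $\ell_R\le\theta^m\ell_Q$. Therefore
$$
|J_R(\phi\circ u)|\lesssim\nu(R)\big(|a_R|+\theta^{m(q-1)}\beta_R^q\,\beta_Q^{1-q}\big).
$$
By \eqref{D}, $J_Q(\phi\circ u)=\sum_RJ_R(\phi\circ u)$. Comparing with \eqref{lower}, we obtain
$$
\beta_Q\lesssim\langle|a_R|\rangle+\theta^{m(q-1)}\langle\beta_R^q\rangle\,\beta_Q^{1-q}.
$$
One of the two terms on the right is at least a fixed multiple of $\beta_Q$, and the lemma follows in either case.
\end{proof}

\begin{proposition}\label{analysis}
For every $u\in\cF$,
$$
\Big\|\Big(\sum_{Q\in\cG}\beta_Q(u)^2\chi_Q\Big)^{1/2}\Big\|_p\lesssim\cE(u)^{1/p}.
$$
\end{proposition}
\begin{proof}
Assume that $\cE(u)=1$. Put $H_n=\sum_{Q\in\cG_n}\beta_Q(u)\chi_Q$ and $M_n=\EE_nDu$. By \eqref{ab}, $\|H_n\|_p\lesssim1$. Lemma~\ref{key} says that
$$
H_n\lesssim\EE_n|M_{n+m}-M_n|+\theta^{m(1-1/q)}(\EE_nH_{n+m}^q)^{1/q}.
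$$
Let $A_N=\|(\sum_{n\le N}H_n^2)^{1/2}\|_p$, which is finite. To the first term we apply parts (b) and (a) of Lemma~\ref{mart}. To the second we apply part (b) with $r=p/q$ and $s=2/q$. This gives
$$
A_N\le Cm+C\theta^{m(1-1/q)}A_{N+m}\le Cm+C\theta^{m(1-1/q)}(A_N+Cm),
$$
where $C$ does not depend on $m$ or $N$. Choose $m$ so that $C\theta^{m(1-1/q)}\le\frac12$. Then $A_N\lesssim1$ for all $N$.
\end{proof}

The estimate in the opposite direction concerns the functions $\xi_Q$ from Lemma~\ref{interp}, extended by zero outside $Q$.

\begin{lemma}\label{synthesis}
For finitely supported coefficients, $\|\sum_{Q\in\cG}c_Q\xi_Q\|_p\lesssim\|(\sum_{Q\in\cG}c_Q^2\chi_Q)^{1/2}\|_p$.
\end{lemma}
\begin{proof}
If $Q\in\cG_n$, then $\EE_n\xi_Q=0$. Hence $\xi_Q=\sum_{k\ge0}\xi_{Q,k}$, where $\xi_{Q,k}=(\EE_{n+k+1}-\EE_{n+k})\xi_Q$. By Lemma~\ref{interp}(c), $|\xi_{Q,k}|\lesssim\theta^k\chi_Q$. For fixed $k$, the functions $\sum_{Q\in\cG_n}c_Q\xi_{Q,k}$, $n\ge0$, are martingale differences. Apply Lemma~\ref{mart}(a) and sum over $k$.
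\end{proof}

\section{Isomorphism from square functions}\label{seciso}

We will factor the identity of $\cF/\R$ through an auxiliary space $\bY$, and the identity of $\bY$ through a complemented subspace $\bS$ of $L^p$.

Let $\bS$ be the space of families $g=(g_R)_{R\in\cG\setminus\{K\}}$ of vectors in $\R^3$ for which
$$
\|g\|_{\bS}=\Big\|\Big(\sum_R|g_R|^2\chi_R\Big)^{1/2}\Big\|_p<\infty.
$$
This is the space of adapted sequences in $L^p(\nu;\ell^2)$. It is complemented there by Lemma~\ref{mart}(b). By Khinchine's inequality, $L^p(\nu;\ell^2)$ is isomorphic to a complemented subspace of $L^p[0,1]$, and so the same is true of $\bS$. We split $g$ into the \emph{blocks} $(g_R)_{R\in S(Q)}$, $Q\in\cG$, and we put
$$
\|g\|_{Q,s}=\Big(\sum_{R\in S(Q)}\frac{\nu(R)}{\nu(Q)}\,|g_R|^s\Big)^{1/s}.
$$

For $Q\in\cG$ let $W(Q)$ be the closure of $\bigcup_{R\in S(Q)}V(R)$. It contains the vertices of the children of $Q$. If $f$ is a function on $W(Q)$ and $R\in S(Q)$, let $\nabla_Rf\in\R^3$ consist of the increments of $f$ along the three sides of $R$, divided by $\ell_R$. Let $Y_Q$ be the space of $f\in C(W(Q))$ with $\|\nabla f\|_{Q,p}<\infty$, modulo constants. Finally, $\bY$ is the space of families $\mathbf f=(f_Q)_{Q\in\cG}$, $f_Q\in Y_Q$, such that the blocks $\nabla f_Q$ form an element of $\bS$. We give $\bY$ the norm inherited from $\bS$.

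\begin{proposition}\label{first}
There are bounded linear maps $\Phi\colon\cF/\R\to\bY$ and $\Psi\colon\bY\to\cF/\R$ such that $\Psi\Phi$ is the identity.
\end{proposition}
\begin{proof}
Define $\Phi u=(f_Q)$ by $f_K=u|_{W(K)}$ and $f_Q=(u-a_Q(u)h)|_{W(Q)}$ for $Q\ne K$. For $R\in S(Q)$ we have
$$
|\nabla_Rf_Q|\lesssim|a_R(u)-a_Q(u)|+\beta_R(u),
$$
with the additional term $|a_K(u)|$ when $Q=K$. Hence $\Phi$ is bounded, by Lemma~\ref{mart}(a) and Proposition~\ref{analysis}.

Given $f\in Y_Q$, let $\hat f$ be equal to $I_Rf$ on each $R\in S(Q)$, and to $f$ at the remaining points of $Q$. We claim that $\hat f\in\cF(Q)$. Continuity follows from the continuity of $f$ and from $\osc_RI_Rf\lesssim\omega_R(f)$. Next,
$$
\Sigma:=\sum_{R\in S(Q)}E_R(f)\approx\nu(Q)\|\nabla f\|_{Q,p}^p<\infty.
$$
The cells of level $n$ that lie in successors contribute at most $C\Sigma$ to the energy of $\hat f$ at level $n$. There are at most three other cells, of the form $P_x^k$. For each of them,
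$$
\omega_{P_x^k}(f)\le\sum_{R\in S(Q),\ R\subseteq P_x^k}\omega_R(f)\lesssim\sum_{i\ge n}(\rho^{-i}\Sigma)^{1/p}\lesssim(\rho^{-n}\Sigma)^{1/p}.
$$
So they too contribute at most $C\Sigma$, and the claim follows.

Applying \eqref{D}, \eqref{ab}, and Lemma~\ref{key} with $m=1$ to $\hat f$, we get
\begin{equation}\label{top}
a_Q(f)=\sum_{R\in S(Q)}\frac{\nu(R)}{\nu(Q)}\,a_R(f),\qquad|a_Q(f)|+|b_Q(f)|\lesssim\|\nabla f\|_{Q,q}.
\end{equation}
The function $\Delta_Qf=\hat f-I_Qf$ vanishes on $V(Q)$, so its extension by zero belongs to $\cF$. The operator $\Delta_Q$ annihilates $1$ and $h$, and
\begin{equation}\label{three}
D\Delta_Qf=\sum_{R\in S(Q)}(a_R(f)-a_Q(f))\chi_R+\sum_{R\in S(Q)}b_R(f)\xi_R-b_Q(f)\xi_Q.
\end{equation}
Define
$$
\Psi\mathbf f=I_Kf_K+\sum_{Q\in\cG}\Delta_Qf_Q.
$$
We have $|a_R(f_Q)|+|b_R(f_Q)|\lesssim|\nabla_Rf_Q|$ by \eqref{ab}. Also, Lemma~\ref{mart}(b) with $r=p/q$ and $s=2/q$ gives
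$$
\Big\|\Big(\sum_Q\|\nabla f_Q\|_{Q,q}^2\chi_Q\Big)^{1/2}\Big\|_p\lesssim\|\mathbf f\|_{\bY}.
$$
By \eqref{top}, the first sums in \eqref{three}, added over $Q\in\cG_n$, are martingale differences. We estimate them by Lemma~\ref{mart}(a), and the other two terms by Lemma~\ref{synthesis}. By Proposition~\ref{rank}, this gives $\cE(\Psi\mathbf f)^{1/p}\lesssim\|\mathbf f\|_{\bY}$ when only finitely many $f_Q$ are nonzero. Such families are dense in $\bY$ by dominated convergence. Hence the series always converges in $\cF$, and $\Psi$ is bounded.

If $\mathbf f=\Phi u$, then $\Delta_Qf_Q=\Delta_Qu$. The sum $I_Ku+\sum_{n<N}\sum_{Q\in\cG_n}\Delta_Qu$ telescopes to $I_Ru$ on each $R\in\cG_N$. These cells have a dense union, and their levels are at least $N$. Hence the sums converge uniformly to $u$, and $\Psi\Phi u=u$.
\end{proof}

Next we consider a single block.

\begin{lemma}\label{block}
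For $Q\in\cG$ there are a linear map $T_Q$ from $Y_Q$ to the blocks with finite norm $\|\cdot\|_{Q,p}$, and a linear map $U_Q$ in the opposite direction, such that $U_QT_Q$ is the identity and
$$
\|T_Qf\|_{Q,s}\lesssim\|\nabla f\|_{Q,s},\qquad\|\nabla U_Qg\|_{Q,s}\lesssim\|g\|_{Q,s}\qquad\text{for }s\in\{2,p\}.
$$
If $p<2$, then $T_Qf=\tilde T_Q\nabla f$, where $\tilde T_Q$ is defined on all blocks with finite norm $\|\cdot\|_{Q,p}$ and is uniformly bounded in both norms.
\end{lemma}
\begin{proof}
Let $P$ be a child of $Q$, with $x$ and $L$ as in Section~\ref{secsq}. Write $V(P_x^k)=\{x,y_k,z_k\}$, where $y_{k+1}$ is the midpoint of $xy_k$. Let $w_k$ be the midpoint of $y_kz_k$. We \emph{mark} the following sides of the successors in $P$:
$$
y_ky_{k+1},\quad y_kw_k,\quad w_kz_k\quad(0\le k<L),\qquad\text{and}\qquad y_Lz_L,\quad y_Lx\quad\text{if }L<\infty.
$$
They form a tree that spans the vertices of these successors. If $L=\infty$, then $x$ is the limit of the ray $y_0,y_1,\dots$. For a marked side $e$ of a successor $R$, call $k(e)=n(R)-n(Q)$ its depth.

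Each side of a successor is joined in the tree by a path of at most five marked sides, whose depths differ from its own by at most one. So, if $x_e$ denotes the increment of $f$ along $e$, then \eqref{succ} gives
\begin{equation}\label{norms}
\ell_Q\|\nabla f\|_{Q,s}\approx N_s(x):=\Big(\sum_e(\rho\lambda^{p-s})^{k(e)}|x_e|^s\Big)^{1/s}.
\end{equation}
A sequence with $N_p(x)<\infty$ is absolutely summable, because $\rho>1$. It therefore defines a continuous function on each of the three sets $W(Q)\cap P$, up to a constant. These functions can be glued together if and only if
\begin{equation}\label{cycle}
\sum_{e\in\Gamma}x_e=0.
\end{equation}
Here $\Gamma$ is the cycle formed by the three tree paths that join the midpoints of the sides of $Q$, and we orient the sides of $\Gamma$ along it. Thus $Y_Q$ is identified with the space of sequences that satisfy $N_p(x)<\infty$ and \eqref{cycle}.

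A successor $R$ has at most two marked sides, so the numbers $x_e/\ell_R$ can be stored among the coordinates of a block. It is therefore enough to construct the maps on sequences, with bounds in the norms $N_s$. We let them act as the identity on the coordinates outside $\Gamma$.

List the sides of $\Gamma$ as $e_0,e_1,\dots$ in the order of nondecreasing depth, and write $x_i=x_{e_i}$. Each depth occurs a bounded number of times, and consecutive depths differ by at most one. Put
$$
r_i=(\rho\lambda^{p-2})^{-k(e_i)},\qquad\sigma_i=r_0+\dots+r_i.
$$
Then $r_i\approx r_{i-1}\le\sigma_{i-1}$ for $i\ge1$. Let $\delta_i$ be the unit vectors, and define
$$
(Tx)_i=x_i+\frac{r_i}{\sigma_i}\sum_{l>i}x_l,\qquad
Uc=\sum_{i\ge1}c_i\zeta_i,\qquad\zeta_i=\delta_i-\frac1{\sigma_{i-1}}\sum_{l<i}r_l\delta_l.
$$
The $\zeta_i$ are weighted Helmert vectors. Each of them has sum zero, so $Uc$ satisfies \eqref{cycle}.

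Suppose that $x$ satisfies \eqref{cycle}, and put $c=Tx$ and $t_i=\sum_{l>i}x_l$. Then $c_0=0$, and for $i\ge1$
$$
\frac{c_i}{\sigma_{i-1}}=\frac{t_{i-1}}{\sigma_{i-1}}-\frac{t_i}{\sigma_i}.
$$
Hence $(Uc)_i=c_i-r_i\sum_{l>i}c_l/\sigma_{l-1}=c_i-r_it_i/\sigma_i=x_i$. That is, $UTx=x$.

For arbitrary summable sequences we have $|(Tx)_i|\le\sum_{l\ge i}|x_l|$ and $|(Uc)_i|\le\sum_{l\ge i}|c_l|$. If $s\ge p$, then $\rho\lambda^{p-s}\ge\rho>1$, so the weights in $N_s$ increase geometrically with the depth. By Hardy's inequality, $T$ and $U$ are then bounded in $N_s$ on all sequences. This settles the case $s=p$, and it completes the proof when $p\le2$.

It remains to treat $s=2<p$. On $\Gamma$, the norm $N_2$ comes from the inner product $\sum_ix_ix'_i/r_i$. If $i<l$, then the inner product of $\zeta_i$ and $\zeta_l$ is $-1/\sigma_{l-1}$ times the sum of the coordinates of $\zeta_i$, which is zero. Also,
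$$
N_2(\zeta_i)^2=\frac1{r_i}+\frac1{\sigma_{i-1}}\approx\frac1{r_i}.
$$
The series for $Uc$ converges in $N_p$, hence in $N_2$. Therefore $N_2(Uc)^2\approx\sum_{i\ge1}c_i^2/r_i$, and $U$ is bounded in $N_2$. If $x$ satisfies \eqref{cycle}, then $(Tx)_0=0$, so $N_2(Tx)\approx N_2(UTx)=N_2(x)$.
\end{proof}

\begin{proposition}\label{second}
The identity of $\bY$ factors through $\bS$ by bounded linear maps.
\end{proposition}
\begin{proof}
We apply $T_Q$ and $U_Q$ block by block, and we only have to check boundedness. If $p\ge2$, then Lemma~\ref{mart}(c) gives
\begin{equation}\label{two}
\|g\|_{\bS}\approx\Big(\sum_{Q\in\cG}\nu(Q)\|g\|_{Q,p}^p\Big)^{1/p}+\Big\|\Big(\sum_{Q\in\cG}\|g\|_{Q,2}^2\chi_Q\Big)^{1/2}\Big\|_p,
\end{equation}
and the result follows from Lemma~\ref{block}.

Let $p<2$ and $p'=p/(p-1)$. The operators $\tilde T_Q$ and $\nabla U_Q$ act on whole blocks, and they are uniformly bounded for $s=2$ and $s=p$. Their adjoints with respect to the pairing $\sum_R\nu(R)\,g_R\cdot g'_R$ are uniformly bounded for $s=2$ and $s=p'$. By \eqref{two}, the adjoints define bounded operators on the space $\bS$ built with the exponent $p'$. By Lemma~\ref{mart}(b), this pairing identifies that space with the dual of $\bS$. Hence the original operators are bounded on $\bS$.
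\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
By Propositions~\ref{first} and~\ref{second}, the identity of $\cF/\R$ factors through $\bS$, and hence through $L^p[0,1]$. So $\cF/\R$ is isomorphic to a complemented subspace of $L^p[0,1]$.

By Proposition~\ref{rank}, $D$ maps $\cF/\R$ isometrically onto a closed subspace of $L^p(\nu)$. For $\phi\in C^1(\R)$, \eqref{D} and \eqref{chain} give
$$
\int_K\phi'(h)\,d\nu=J_K(\phi\circ h)=\nu(K)\big(\phi(1)-\phi(0)\big).
$$
Thus the image of $\nu$ under $h$ is a multiple of the Lebesgue measure on $[0,1]$, and
$$
Z=\{f\circ h:\ f\in L^p[0,1]\}\subseteq L^p(\nu)
$$
is isomorphic to $L^p[0,1]$. The functions $\phi'(h)=D(\phi\circ h)$ are dense in $Z$, so $Z\subseteq D\cF$. The conditional expectation with respect to $h$ restricts to a bounded projection of $D\cF$ onto $Z$.

Lemma~\ref{pel} now shows that $\cF/\R$ is isomorphic to $L^p[0,1]$. So is $\cF$, because $\R\oplus L^p[0,1]$ is isomorphic to $L^p[0,1]$. The image of the Haar system under an isomorphism is an unconditional basis of $\cF$.
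\end{proof}

\begin{remark}
Both proofs use the fact that cells have three vertices. For gaskets of higher dimension, the analogue of Theorem~\ref{main} fails already when $p=2$, by \cite{KM}. We do not know whether Theorem~\ref{iso} holds for those gaskets, or for the Sierpi\'nski carpet, when $p\ne2$.
\end{remark}

\end{document}
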